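\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Optimal degenerations of complete intersections]{Betti numbers of optimal degenerations of Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\DIV}{div}
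\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}
\maketitle

\begin{abstract}
We show that if a smooth Fano complete intersection is K-unstable, then each of its optimal degenerations has an even Betti number at least two above the middle degree. In particular, no optimal degeneration of it is an orbifold.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fujita \cite{Fuj} found the first K-unstable Fano manifolds of Picard number one, the quintic del Pezzo fourfold and fivefold. Further examples are in \cite{Del}. Both of Fujita's manifolds have $b_4=2$, and he pointed out that no K-unstable Fano manifold with $b_{2i}=1$ for all $i$ was known to him. The basic supply of Fano manifolds with these Betti numbers is the complete intersections of odd dimension. It is conjectured that every smooth Fano complete intersection is K-polystable (see \cite{CDG}, and \cite{XZ2} for hypersurfaces).

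The conjecture is known for general members \cite{CDG}. For all smooth members it is known for intersections of two quadrics \cite{AGP}, for hypersurfaces of small index \cite{Fuj2, AZ1, AZ2}, for many complete intersections of index one \cite{Zhu, Hu}, and for hypersurfaces of degree at most four or of dimension at most twice the degree (see \cite{LX} and its references).

A K-unstable Fano manifold has \emph{optimal degenerations}, given by the divisors computing its stability threshold (see Section \ref{K_section}). We prove that, for complete intersections, Fujita's condition on Betti numbers must fail on these degenerations. There is no restriction on the degrees, the codimension or the index.

\begin{thm}\label{mainthm}
Let $X\subset\pr^{n+c}$ be a smooth Fano complete intersection of dimension $n\geq3$, degrees $d_1,\dots,d_c\geq2$ and index $r$. Put $d=\min_j d_j$. Suppose that $X$ is K-unstable, and let $X_0$ be any optimal degeneration of $X$. Then
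\[
b_{2n-2k}(X_0)\geq 2\quad\text{for some } k \text{ with } 1\leq k\leq\lceil r/d\rceil .
\]
\end{thm}

\begin{corollary}\label{maincor}
In Theorem \ref{mainthm}, the variety $X_0$ is not a rational homology manifold. In particular, it has a singularity which is not a quotient singularity. Moreover, $\dim\Sing X_0\geq n-1-2\lceil r/d\rceil$.
\end{corollary}

\begin{remark}
These results fall short of the conjecture, and they do not answer Fujita's question. They reduce K-semistability of all smooth Fano complete intersections to a statement about the homology of one degeneration. Remark \ref{last_rmk} describes the case that remains.
\end{remark}

Here is the plan of the proof. In Section \ref{amb_section} we extend an optimal degeneration of $X$ to a degeneration of the ambient space, giving the equations the smallest possible weight. The constant vector fields specialize to a foliation of some rank $c+q$. Let $Z\subset X$ be the center of the destabilizing divisor. Optimality gives $q<r/d$ and $q<\dim Z$, and it bounds the degree of the foliation. In Section \ref{proof_section} we show that, if the Betti numbers of $X_0$ are small, a Koszul complex contradicts either this bound or the choice of the weight.

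Several ideas come from earlier work. The inequality $q<\dim Z$ is played against an analogue of Zak's theorem on tangencies; for linear degenerations of complete intersections, see \cite{Ben}. The Koszul argument is the classical one for the vanishing of twisted differential forms on complete intersections. Proposition \ref{ineq_prop} is an adjunction argument in the manner of \cite{AZ1}. Proposition \ref{slope_prop} is an algebraic substitute for semistability of the tangent sheaf \cite{DGP}, which is used in \cite{LX} to study K-polystable limits of hypersurfaces.

We work over $\C$, and homology has rational coefficients. A \emph{valuation} is a nonnegative rational multiple of the order of vanishing along a prime divisor on some normal birational model. It need not have a center on the affine variety under discussion.

\section{Preliminaries}

\subsection{Optimal degenerations}\label{K_section}

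Let $X$ be a klt Fano variety and let $H$ be a $\Q$-Cartier divisor with $-K_X\sim rH$. For a valuation $v$, let $A_X(v)$ be its log discrepancy. Let $S_m(v)$ be the maximum of $\frac{1}{mh^0(mH)}\sum_i v(g_i)$ over all bases $\{g_i\}$ of $H^0(X,mH)$, and put $S(v)=\lim_m S_m(v)$. The \emph{stability threshold} is $\delta(X)=\inf_v A_X(v)/rS(v)$, and $X$ is K-unstable if and only if $\delta(X)<1$ (see \cite{BJ, Xu}). By \cite[Corollary 3.6]{BJ}, which holds for any ample class, for each $\varepsilon>0$ and all large divisible $m$ we have
\begin{equation}\label{BJ_eq}
S_m(v)\leq(1+\varepsilon)S(v)\quad\text{for all }v.
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{LXZ}, \cite{BLZ}}]\label{opt_thm}
If $\delta(X)<1$, then some prime divisor $E$ over $X$ computes $\delta(X)$. For every such $E$, the filtration by $\ord_E$ defines a special test configuration $\sX\to\A^1$. Its central fiber $X_0$ is a klt Fano variety with $\delta(X_0)=\delta(X)$.
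\end{thm}

We call such an $X_0$ an \emph{optimal degeneration} of $X$.

Suppose that $X$ is smooth. Put $v=\ord_E$, $R=\bigoplus_m H^0(X,mH)$ and $\bar R=\gr_vR$. The ring $\bar R$ is bigraded by \emph{degree} and \emph{weight}. The Rees algebra of $v$ is the section ring of the closure of $H$ on $\sX$, so it is klt and Cohen--Macaulay. Thus $\bar R$ is a Cohen--Macaulay domain. Its spectrum is a $\G_m$-bundle over the smooth locus of $X_0$. Hence $\bar R$ is the section ring of a Weil divisor $H_0$ on $X_0$ with $-K_{X_0}\sim rH_0$. It is therefore Gorenstein with canonical singularities, and a generator of its canonical module has degree $r$ and weight $A_X(v)$.

\subsection{Valuations on cones}

Let $G=\bigoplus_{m\geq 0}G_m$ be a finitely generated domain of dimension $N$ with $G_0=\C$ and $G_1\neq0$. Assume that $Y=\Spec G$ is Gorenstein with canonical singularities. Let $\Omega$ be a homogeneous generator of $\omega_Y$. For a valuation $u$, put
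\[
A(u)=\max\{u(h)\mid \Omega=h\,d\log t_1\wedge\dots\wedge d\log t_N,\ \ h,t_i\in\Frac G\}.
\]
Thus $A(\ord_F)=1+\ord_F\Omega$, which is the log discrepancy when $F$ has a center on $Y$.

We call $u$ \emph{graded} if it is $\G_m$-invariant. We then define $S_m(u)$ and $S(u)$ as above, using bases of $G_m$. For a torus-invariant $u$ and a rational cocharacter $\xi$, the twist $u+\xi$ is defined on eigenfunctions by adding the $\xi$-weight. Both $A$ and $S$ are additive under twisting. We often use that two filtrations of a vector space have a common adapted basis, and that
\begin{equation}\label{sum_eq}
\sum_{j\geq1}\dim G_{m-j\ell}\sim\frac{m\dim G_m}{N\ell}\qquad(m\to\infty).
\end{equation}

\begin{lemma}\label{mean_lem}
\begin{enumerate}
\item Suppose that $t_1,\dots,t_k\in G_\ell$ cut out a nonempty smooth subscheme $\Lambda$ of codimension $k$ in a $\G_m$-stable smooth open subset of $Y$. Let $\ord_\Lambda$ be the minimum of the orders along its components. Then $\liminf_m S_m(\ord_\Lambda)\geq k/N\ell$.
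\item Let $\partial_1,\dots,\partial_k$ be commuting derivations of $G$ of degree $-1$. Put $\psi(g)=\max\{|\alpha|\mid\partial^\alpha g\neq0\}$. Then $S(-\psi)\geq-k/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the exponents by degree and then lexicographically.

(1) Filter $G_m$ by the least exponent of the initial form in $\sO(\Lambda)[t_1,\dots,t_k]$. Let $n_m(\alpha)$ be the dimensions of the graded pieces. Multiplication by $t_i$ gives $n_m(\alpha)\leq n_{m+\ell}(\alpha+e_i)$. So $\sum_{\alpha_i\geq j}n_m(\alpha)\geq\dim G_{m-j\ell}$. Sum over $i$ and $j$, and use \eqref{sum_eq}.

(2) Filter $G_m$ by the greatest $\alpha$ with $\partial^\alpha g\neq0$. The operator $\partial_i$ gives $n_m(\alpha+e_i)\leq n_{m-1}(\alpha)$. So $\sum_{\alpha_i\geq j}n_m(\alpha)\leq\dim G_{m-j}$, and we conclude in the same way.
\end{proof}

\begin{lemma}\label{flow_lem}
Let $\partial_1,\dots,\partial_k$ be as in Lemma \ref{mean_lem} $(2)$, let $u$ be a graded valuation, and let $\mu\in\Q_{>0}$. Then
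\[
u'(g)=\min_\alpha\left(u(\partial^\alpha g)-\mu|\alpha|\right)
\]
is a graded valuation. For any $g_1,\dots,g_k\in G$ with $D=\det(\partial_ig_j)\neq0$, we have
\[
A(u')\leq A(u)-k\mu+u(D)-\sum_j u(g_j).
\]
\end{lemma}

\begin{proof}
The derivations define an action $a\colon Y\times\A^k\to Y$. It preserves $\Omega$, since $G^\times=\C^\times$. Extend $u$ monomially to $Y\times\A^k$, giving each coordinate $T_i$ the value $-\mu$. Then $u'$ is the restriction of this extension along $a^*$. We have
\[
a^*\Omega\wedge dg_1\wedge\dots\wedge dg_k=\pm D\,\Omega\wedge dT_1\wedge\dots\wedge dT_k,
\]
as one checks in local coordinates in which the $\partial_i$ are coordinate vector fields. Compare logarithmic orders. On the left the order is at least $A(u')+\sum_j u(g_j)$. On the right it equals $u(D)+A(u)-k\mu$.
\end{proof}

\begin{lemma}\label{lct_lem}
Let $\fa_\bullet$ and $\fa'_\bullet$ be decreasing graded sequences of ideals primary to the vertex of $Y$, with finite log canonical thresholds.
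\begin{enumerate}
\item If $\fa_\bullet$ is invariant under a torus acting on $Y$, then for each $\varepsilon>0$ there is an invariant valuation $u$ with $A(u)\leq\lct(\fa_\bullet)+\varepsilon$ and $u(\fa_i)\geq i$ for all $i$.
\item If $\fc_i=\sum_{a+b=i}\fa_a\cap\fa'_b$, then $\lct(\fc_\bullet)\leq\lct(\fa_\bullet)+\lct(\fa'_\bullet)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\lct(\fa_\bullet)=\inf_u A(u)/u(\fa_\bullet)$ (see \cite[\S1]{BJ}). Replace $u(g)$ by the minimum of $u$ on the eigencomponents of $g$. This keeps the values on invariant ideals. It does not increase $A$, because the action morphism is smooth. Part (2) is \cite[Theorem 3.11]{XZ1}.
\end{proof}

We also need the following form of the positivity of direct images.

\begin{thm}[{\cite[Theorem 3.4]{CP}, see also \cite[Proposition 4.1]{Dru}}]\label{CP_thm}
Let $\phi$ be a fibration from a smooth projective variety $W$ to a smooth projective variety. Let $\sF\subset T_W$ be the induced foliation and put $K_\sF=-c_1(\sF)$. Let $\Delta$ be a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1]$. If $K_W+\Delta$ is $\Q$-linearly equivalent to an effective divisor on a general fiber, then $K_\sF+\Delta$ is pseudoeffective.
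\end{thm}

\section{Degenerations of the ambient space}\label{amb_section}

From now on we work under the following hypothesis.

\begin{assumption}\label{assump}
Let $X$ and $X_0$ be as in Theorem \ref{mainthm}, and let $v=\ord_E$ define $X_0$. Let $Z\subset X$ be the center of $v$ and put $z=\dim Z$. Put $N=n+c+1$ and $P=\C[x_1,\dots,x_N]$, so that $R=P/I$ with $I=(f_1,\dots,f_c)$. Define rational numbers
\[
\theta=\frac{r\delta(X)}{n+1}<1,\qquad \gamma_j=1-\frac{\theta}{d_j},\qquad \beta=r(1-\delta(X))>0 .
\]
\end{assumption}

Since $r=N-\sum_j d_j$, these numbers satisfy
\begin{equation}\label{beta_eq}
N=\theta N+\sum_j\gamma_jd_j+\beta .
\end{equation}

\subsection{Construction of the ambient degeneration}

View $v$ as a graded valuation on $R$, and pull it back to $P$, with value $\infty$ on $I$. For $s\in\Q_{>0}$, put
\[
w_s(g)=\min_\alpha\left(v(\partial^\alpha g)+s|\alpha|\right),\qquad\partial_i=\partial/\partial x_i .
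\]
This is a valuation on $P$, since it is the restriction of a monomial extension of $v$ along $P\to R[T_1,\dots,T_N]$, $g\mapsto g(x+T)$. Smoothness of $X$ gives $w_s(f_j)=s$.

Call $s$ \emph{admissible} if each nonzero homogeneous $g\in R$ has a homogeneous lift $\tilde g\in P$ with $w_s(\tilde g)=v(g)$. It is enough to check this for finitely many $g$ whose initial forms generate $\bar R$. A given lift works exactly when
\[
s\geq\frac{v(g)-v(\partial^\alpha\tilde g)}{|\alpha|}\quad\text{for all }\alpha\neq0 .
\]
For fixed $g$, the right side takes only finitely many positive values. If $v(g)>0$, then its maximum is at least $v(g)/\deg g$. Hence there is a least admissible $s$. We fix this $s$ and put
\[
w=w_s,\qquad G=\gr_wP,\qquad Y=\Spec G .
\]
The domain $G$ is bigraded by degree and weight. Let $\bar f_j\in G$ be the initial form of $f_j$.

\begin{lemma}\label{G_lem}
The elements $\bar f_1,\dots,\bar f_c$ form a regular sequence, and $G/(\bar f_1,\dots,\bar f_c)=\bar R$. Each ring $G/(\bar f_1,\dots,\bar f_j)$, $0\leq j\leq c$, is a finitely generated Gorenstein domain with canonical singularities. The form $\Omega$ on $Y$ has degree $N$ and weight $A_X(v)+cs$.
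\end{lemma}

\begin{proof}
By admissibility, $G\to\bar R$ is onto and its kernel is the initial ideal of $I$. Let $g=\sum_{|\alpha|=k}g_\alpha f^\alpha\in I^k$ be homogeneous, where $k\geq1$. The part of $g(x+T)\in R[T]$ of degree $k$ in $T$ is $\sum g_\alpha(df\cdot T)^\alpha$. The covectors $df_j$ are independent at the generic point of $Z$. Thus $v(g_\alpha)+ks\geq w(g)$ for all $\alpha$.

By admissibility, $g$ is congruent modulo $I^{k+1}$ to a sum $\sum g'_\alpha f^\alpha$ all of whose terms have $w$-value at least $w(g)$. Repeat with the difference. The process stops for degree reasons, and it shows that the $\bar f_j$ generate the initial ideal of $I$.

It follows that $G$ is finitely generated. The rings $G$ and $\bar R$ have the Hilbert series of $P$ and $R$, so the sequence is regular. The remaining claims follow from adjunction and from the fact that rational Gorenstein singularities deform \cite[Theorem 5.42]{KM}.
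\end{proof}

The weight zero part of $G$ is the homogeneous coordinate ring $R_Z$ of $Z$. Let $\fb$ be its degree one part, and let $U\subset Y$ be the complement of the zero locus of $\fb$. There is a dominant morphism $U\to Z$.

The space $V=\langle\partial_1,\dots,\partial_N\rangle$ acts on $G$ by commuting derivations of degree $-1$ and weight $-s$. They kill $R_Z$. The element $\partial_i\bar f_j\in R_Z$ is the restriction of $\partial f_j/\partial x_i$ to $Z$. Hence
\begin{equation}\label{jac_eq}
\text{the matrix }(\partial_i\bar f_j)\text{ has rank }c\text{ at every point of }Z .
\end{equation}
We write $\rho=c+q$ for the rank of $V$ at the generic point of $Y$. Then $q\geq0$.

\begin{lemma}\label{min_lem}
If $q=0$, then there are no derivations $\delta_1,\dots,\delta_c$ of $G$ in the $\Frac(R_Z)$-span of $V$ such that $(\delta_i\bar f_j)$ is the identity matrix.
\end{lemma}

\begin{proof}
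Such derivations commute, and they are locally nilpotent because they lower the weight. Hence $G=G'[\bar f_1,\dots,\bar f_c]$, where $G'\simeq\bar R$ is their common kernel. Since $q=0$, the space $V$ kills $G'$.

Choose finitely many homogeneous $g\in P$ whose initial forms generate $G'$. For each of them, the minimum defining $w_s(g)$ is attained only at $\alpha=0$. So $s-\varepsilon$ is admissible for small $\varepsilon>0$, a contradiction.
\end{proof}

\subsection{The basic inequality}

\begin{proposition}\label{ineq_prop}
Every graded valuation $u$ on $G$ satisfies
\[
A(u)\geq\theta NS(u)+\sum_j\gamma_ju(\bar f_j)+\beta\,u(\fb).
\]
\end{proposition}

\begin{proof}
By \eqref{beta_eq}, twisting $u$ by the degree changes both sides equally.

\emph{Step 1.} Suppose that $u$ is invariant for both gradings. Lemma \ref{G_lem} gives
\[
A(\wt)=A_X(v)+cs,\qquad NS(\wt)=(n+1)S(v)+\sum_j s/d_j .
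\]
Since $A_X(v)=\theta(n+1)S(v)$, twisting by the weight also changes both sides equally. So we may assume that $u\geq0$ on $G$, that $u(\bar f_j)>0$ for all $j$, and that $u(x)=0$ for some $x\in\fb$. The center of $u$ then lies in $C=\Spec\bar R[1/x]$, which is a $\G_m$-bundle over an open subset of $X_0$.

Filter $G_m$ lexicographically, first by the order along $\bar f_1=0$, then by the order along $\bar f_2=0$ on that divisor, and so on. The graded piece indexed by $\alpha$ is $\bar R_{m-\sum\alpha_jd_j}$. Let $F$ be the product of a basis adapted to this filtration and to $u$, and put $M=m\dim G_m$. Then $u(F)/M\to S(u)$. We can write successively
\[
F=\bar f_1^{a_1}F_1,\quad F_1|_{\bar f_1=0}=\bar f_2^{a_2}F_2,\quad\dots,
\]
where $a_j/M\to1/Nd_j$ by \eqref{sum_eq}. The last restriction $F'\in\bar R$ is a product of bases of the graded pieces, and $\deg F'/M\to(n+1)/N$.

Fix a rational number $0<\theta'<\theta$ and put $t=\theta'N/M$. Then $t\deg F'$ tends to a number less than $r\delta(X_0)$. By \eqref{BJ_eq} and convexity, $(C,t\DIV F')$ is log canonical for $m\gg0$. Here the pieces of bounded degree have total degree $o(M)$ and can be neglected. Degrees which are not sufficiently divisible are handled by multiplying by a bounded power of $x$ and completing to a basis.

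For $m\gg0$ we also have $\gamma_j+ta_j\leq1$. Apply inversion of adjunction \cite{Kaw} $c$ times. It shows that $(Y,\sum_j\gamma_j\DIV\bar f_j+t\DIV F)$ is log canonical near $C$. Evaluate at $u$, let $m\to\infty$, and then let $\theta'\to\theta$.

\emph{Step 2.} In general, we may assume that $u$ is integral and centered at the vertex. Let $\fa_i$ be the initial ideal of $\{u\geq i\}$ for the weight grading. Then $\lct(\fa_\bullet)\leq A(u)$ by semicontinuity. Lemma \ref{lct_lem} (1) gives a valuation $u'$, invariant for both gradings, with $A(u')\leq A(u)+\varepsilon$ and $u'(\fa_i)\geq i$.

Taking initial ideals preserves Hilbert functions and bihomogeneous elements. So $S(u')\geq S(u)$, and $u'\geq u$ on $\fb$ and on the $\bar f_j$. Apply Step 1 to $u'$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Bounding the rank of the foliation}

\begin{proposition}\label{rank_prop}
We have $q<r/d$ and $q<z$.
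\end{proposition}

\begin{proof}
\emph{Step 1: $q<r/d$.} Apply Lemma \ref{flow_lem} to the trivial valuation, with $\mu=1$ and with $\rho$ generically independent elements of $V$. We get the valuation $u=-\psi$. It satisfies
\[
A(u)\leq-\rho,\quad NS(u)\geq-\rho,\quad u(\bar f_j)\geq-1,\quad u(\fb)=0 .
\]
Put $e=\sum_j(d_j-1)=n+1-r$. Proposition \ref{ineq_prop} gives
\[
(1-\theta)q\leq\theta\sum_j(1-1/d_j)\leq\theta e/d .
\]
Since $\theta/(1-\theta)<r/e$, we obtain $q<r/d$.

\emph{Step 2: $q\leq z$.} Let $p\in Z$ be general, and let $\Lambda$ be a component of the fiber of $U\to Z$ over $p$. At the generic point of $\Lambda$, the variety $Y$ is smooth, $V$ has rank $\rho$, and $\Lambda$ is cut out by $z$ elements of $\fb$. So $A(\ord_\Lambda)=z$, and $NS(\ord_\Lambda)\geq z$ by Lemma \ref{mean_lem} (1). If $z=0$, we read $\ord_\Lambda$ as the trivial valuation.

The elements $\partial\in V$ with $(\partial\bar f_j)(p)=0$ for all $j$ form a subspace of codimension $c$. It contains $q$ elements which are independent at the generic point of $\Lambda$. Apply Lemma \ref{flow_lem} to these and to $\ord_\Lambda$, with $\mu=1$, and call the result $u_p$.

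The derivations kill $R_Z$, so they do not decrease $\ord_\Lambda$. Hence $u_p\geq\ord_\Lambda-\psi$, and $u_p=\ord_\Lambda$ on $R_Z$. The first derivatives of $\bar f_j$ vanish on $\Lambda$, and the second derivatives are zero. With Lemma \ref{mean_lem} (2) we obtain
\[
A(u_p)\leq z-q,\qquad NS(u_p)\geq z-q,\qquad u_p(\bar f_j)\geq0 .
\]
Proposition \ref{ineq_prop} gives $(1-\theta)(z-q)\geq0$.

\emph{Step 3: $q=z\geq1$ is impossible.} Take two general points $p,p'\in Z$. Since $\psi\leq\deg$, the valuations $u_p+2\deg$ and $u_{p'}+2\deg$ are centered at the vertex. Each has $A\leq2N$. Apply both parts of Lemma \ref{lct_lem} to their valuation ideals. We get a graded valuation $u$ with $A(u)\leq4N+\varepsilon$ and
\[
u\geq u_p+u_{p'}+4\deg
\]
on homogeneous elements. Hence $S(u)\geq4$ and $u(\bar f_j)\geq4d_j$. The space $\fb$ is spanned by forms vanishing at $p$ or at $p'$, so $u(\fb)\geq5$. Proposition \ref{ineq_prop} and \eqref{beta_eq} give $4N+\varepsilon\geq4N+\beta$. This is false for small $\varepsilon$.

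\emph{Step 4: $q=z=0$ is impossible.} In this case $R_Z=\C[x]$. By \eqref{jac_eq}, there are $\partial'_1,\dots,\partial'_c\in V$ with $\partial'_j\bar f_j=x^{d_j-1}$ and $\partial'_j\bar f_i=0$ for $i\neq j$. By Lemma \ref{min_lem}, some $x^{1-d_j}\partial'_j$ has a pole along a prime divisor $\Gamma\subset\{x=0\}$. Put
\[
u=\ord_\Gamma,\qquad a=\min_{g\in G}u(\partial'_jg).
\]
Then $a+1\leq(d_j-1)u(x)$.

At the generic point of $\Gamma$, write $\partial'_j=\pi^a\partial''$, where $\pi$ is a uniformizer and $\partial''$ is regular. The relation $\partial''x=0$ forces $\partial''\pi\in(\pi)$. So $u(\partial'_jg)\geq u(g)+a$ for all $g$.

Apply Lemma \ref{flow_lem} to $u$ and $\partial'_j$ with $\mu=a+1$. The result $u'$ satisfies
\[
A(u')\leq0,\quad u'\geq u-\psi,\quad u'(\bar f_i)\geq0,\quad u'(x)\geq1 .
\]
The $x$-adic filtration and \eqref{sum_eq} give $NS(u)\geq1$. Hence $S(u')\geq0$ by Lemma \ref{mean_lem} (2). Proposition \ref{ineq_prop} now gives $0\geq\beta$, a contradiction.
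\end{proof}

\subsection{Bounding the degree of the foliation}

Let $L$ be the module of $\rho$-vector fields on the smooth locus of $Y$ which are generically in the line spanned by $\bigwedge^\rho V$. It is a bigraded reflexive $G$-module of rank one.

\begin{proposition}\label{slope_prop}
Every nonzero homogeneous $\eta\in L$ satisfies
\[
\deg\eta\geq-\theta q-\sum_jd_j .
\]
\end{proposition}

\begin{proof}
Let $B\subset G$ be the ring of $V$-invariants. It has transcendence degree $\kappa=N-\rho$. Fix $0\neq x\in\fb\subset B$. Any $\rho$ generically independent elements of $V$ define a generically free action of $\G_a^\rho$ with ring of invariants $B$. So there is a nonzero homogeneous $b\in xB$ such that $B_b$ is smooth and
\[
G_b=B_b[y_1,\dots,y_\rho],
\]
with these elements acting as $\partial/\partial y_i$. Put $Q=\Spec(B_b)_0$. Fix a small rational number $\varepsilon>0$.

\emph{Step 1: a multiplicity bound for invariants.} We assume $\kappa\geq2$. If $\kappa=1$, omit this step and all later mention of $\Lambda$.

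Algebraically independent elements $t_0,\dots,t_{\kappa-1}\in B_\ell$ define a rational map $Q\dashrightarrow\pr^{\kappa-1}$ of some degree $\nu$. Let $\nu_*$ be the supremum of $\nu/\ell^{\kappa-1}$ over all choices. It is finite, since $\dim B_m=O(m^{\kappa-1})$. Make a choice with $(1+\varepsilon)\nu\geq\nu_*\ell^{\kappa-1}$. After a general linear change of the $t_i$, the map is \'etale at $\nu$ points of $Q$ over $(1:0:\dots:0)$. Let $\Lambda\subset\Spec G_b$ be the preimage of these points. We claim that
\begin{equation}\label{bez_eq}
\ell\cdot\ord_\Lambda(g)\leq(1+\varepsilon)m\quad\text{for all }0\neq g\in B_m .
\end{equation}

We may assume $m>0$. On a smooth projective model of $Q$, let $D$ and $D'$ be the free moving parts of $B_{m\ell}$ and of $\langle t_0,\dots,t_{\kappa-1}\rangle$. Both are nef, and $D-mD'$ is effective. The element $g^\ell$ gives a member of $|D|$ with multiplicity at least $\ell\ord_\Lambda(g)$ at each of the $\nu$ points. Intersect it with the preimage of a general line through $(1:0:\dots:0)$. We get
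\[
\nu\ell\ord_\Lambda(g)\leq D\cdot D'^{\kappa-2}\leq D^{\kappa-1}/m^{\kappa-2}\leq\nu_*m\ell^{\kappa-1},
\]
which proves \eqref{bez_eq}.

\emph{Step 2: a boundary on the leaves.} Let $m$ be large and divisible, and put $M=m\dim G_m$. Let $F$ be the product of a basis of $G_m$ adapted to $\ord_\Lambda$ and to the $x$-adic filtration.

Compactify $Y$ to $\Proj G[t]$ with $\deg t=1$, and let $H_\infty$ be the divisor at infinity. Take a $\G_m$-equivariant log resolution $W$ of this variety, of $H_\infty$, and of the divisor of $F\prod_j\bar f_j$. We may assume that $W$ extracts the divisors defining $\ord_\Lambda$, that it maps to $\Proj G$, and that it is fibered over a smooth projective model of $\Frac B$. Choose a general $\Theta\in G_m$, and form the formal product
\[
\Psi=\left(F^{1/M}\Theta^{\varepsilon/m}\right)^{\theta N/(1+\varepsilon)}\prod_j\bar f_j^{\gamma_j}.
\]
Its degree is $\theta N+\sum_j\gamma_jd_j$. Put $\Delta_0=\DIV\Psi-\DIV\Omega$ on $W$, so that $K_W+\Delta_0\sim_\Q0$.

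We claim that the horizontal components of $\Delta_0$ have coefficients at most one. The moving part of $\DIV\Theta$ has a small coefficient. Any other horizontal component defines a graded valuation $u$ with $u(\fb)=0$ and $u(\Theta)=\min_{G_m}u$. Inequality \eqref{BJ_eq} on $\Proj G$ gives
\[
u(F)/M+\varepsilon u(\Theta)/m\leq(1+\varepsilon)S(u).
\]
By Proposition \ref{ineq_prop} we have $u(\Psi)\leq A(u)$, as claimed.

Let $\Delta$ be the positive part of the horizontal part of $\Delta_0$. Theorem \ref{CP_thm} shows that $K_\sF+\Delta$ is pseudoeffective.

\emph{Step 3: an invariant of small degree.} View $\eta$ as a rational section of $\det\sF$. The pullback of $H_\infty$, denoted by the same letter, is big. So there is a formal root $h$ of a rational function with
\[
\DIV h+\Delta-\DIV\eta+\varepsilon H_\infty\geq0\quad\text{on }W.
\]
The section $\eta$ is regular along all prime divisors of $Y$ and along the divisors defining $\ord_\Lambda$. On $Y$ we have $\Delta\leq\DIV\Psi$. Hence a power of $J=h\Psi$ lies in $G$.

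The components of $\{x=0\}$ and the divisors defining $\ord_\Lambda$ are vertical. So $J$ vanishes along them at least as much as $\Psi$ does. The divisor at infinity is vertical too, and $\eta$ has order $-\deg\eta$ there. Therefore
\[
\deg J\leq\deg\eta+\theta N+\sum_j\gamma_jd_j+\varepsilon .
\]
By \eqref{sum_eq} and Lemma \ref{mean_lem} (1), the element $J$ is divisible by $x^a$, where
\[
a\geq\frac{\theta}{1+\varepsilon}-o(1),\qquad
\ell\cdot\ord_\Lambda J\geq\frac{\theta(\kappa-1)}{1+\varepsilon}-o(1)\qquad(m\to\infty).
\]

Take a nonzero homogeneous component of a sufficiently divisible power of $J/x^a$. Apply elements of $V$ to it until it becomes a nonzero invariant. This does not raise the degree and does not lower $\ord_\Lambda$. So \eqref{bez_eq} gives
\[
\deg J\geq a+\frac{\ell\cdot\ord_\Lambda J}{1+\varepsilon}.
\]
Let $m\to\infty$ and then $\varepsilon\to0$. We get $\deg\eta+\theta N+\sum_j\gamma_jd_j\geq\theta(N-\rho)$, which is the assertion.
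\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proof_section}

Suppose that the conclusion fails. By Proposition \ref{rank_prop}, we then have
\begin{equation}\label{betti_eq}
q+1\leq z\quad\text{and}\quad b_{2n-2k}(X_0)=1\text{ for }1\leq k\leq q+1 .
\end{equation}
Let $U_0\subset X_0$ be the complement of the base locus of $\fb$.

\begin{lemma}\label{top_lem}
Under \eqref{betti_eq}, the group $\Cl(\bar R)$ is torsion, and $X_0\setminus U_0$ has codimension at least $q+2$.
\end{lemma}

\begin{proof}
A resolution of $X_0$ has no irregularity, so its rational Picard group embeds in its second cohomology. Dividing by the exceptional classes, we get
\[
\Cl(X_0)_\Q\subset H^2(X_0\setminus\Sing X_0)=H_{2n-2}(X_0)=\Q .
\]
So $\Cl(\bar R)=\Cl(X_0)/\Z H_0$ is torsion.

Let $T=\G_m$ act on $X_0$ through the weight. We use equivariant Borel--Moore homology $H^T_*$. Let $\tau$ be the equivariant parameter, and let $h$ be the equivariant first Chern class of $H_0$. There are exact sequences
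\[
H^T_{i+2}(X_0)\xrightarrow{\ \tau\ }H^T_i(X_0)\to H_i(X_0).
\]
By \eqref{betti_eq} and induction, the classes $h^i\tau^{k-i}\cap[X_0]$ span $H^T_{2n-2k}(X_0)$ for $k\leq q+1$.

Suppose that $X_0\setminus U_0$ has a component $W$ of codimension $k\leq q+1$. It is $T$-invariant. So $[W]=\Phi(h,\tau)\cap[X_0]$ for a nonzero form $\Phi$ of degree $k$. Restricting to $U_0$, we get $\Phi(h,\tau)\cap[U_0]=0$.

The fixed locus of $U_0$ is $\Proj R_Z=Z$, on which $h$ is the ordinary hyperplane class. The localization theorem identifies $H^T_*(U_0)[\tau^{-1}]$ with $H_*(Z)[\tau^{\pm1}]$. We claim that, with the appropriate sign for $\tau$,
\[
[U_0]=\mu\,\tau^{z-n}[Z]+(\text{classes of smaller dimension on }Z),\qquad\mu>0 .
\]
Indeed, let $W'\subset U_0$ be an invariant subvariety not contained in $Z$. Choose an element $g$ of divisible degree $a$ and weight $b>0$ which is nonzero on $W'$. Then $(ah+b\tau)\cap[W']$ is the class of the effective cycle $\DIV(g|_{W'})$. This cycle contains $Z$ if $W'$ does. Since $ah+b\tau$ is invertible after localization, the claim follows by induction on $\dim W'$.

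Let $i$ be the least exponent of $h$ in $\Phi$. The component of $\Phi(h,\tau)\cap[U_0]$ in $H_{2z-2i}(Z)[\tau^{\pm1}]$ is a nonzero multiple of $h^i\cap[Z]$. This class is nonzero, because $i\leq q+1\leq z$. We have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemmas \ref{G_lem} and \ref{top_lem}, the set $Y\setminus U$ has codimension at least $q+2$. By \eqref{jac_eq}, the set $U$ is covered by the open sets $\Spec G[1/J]$, where $J\in R_Z$ runs over the nonzero maximal minors of $(\partial_i\bar f_j)$. On each of them there are commuting locally nilpotent derivations $\delta_1,\dots,\delta_c\in R_Z[1/J]\cdot V$ such that $(\delta_i\bar f_j)$ is the identity matrix. Thus
\begin{equation}\label{prod_eq}
G[1/J]\simeq\bar R[1/J][\bar f_1,\dots,\bar f_c].
\end{equation}

If $q=0$, then the $\delta_i$ do not depend on $J$. They are regular on $U$, and hence on $Y$ by normality. This contradicts Lemma \ref{min_lem}. So $q\geq1$.

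We next show that
\begin{equation}\label{van_eq}
H^i(U,L)=0\quad\text{for }1\leq i\leq q .
\end{equation}
Class groups do not change under polynomial extensions. So \eqref{prod_eq} shows that $L/(\bar f)L$ agrees on $U$ with a reflexive $\bar R$-module $L_0$ of rank one. It also shows that each $(\bar f)^jL/(\bar f)^{j+1}L$ is, on $U$, a direct sum of copies of $L_0$.

The ring $\bar R$ is klt and $\Cl(\bar R)$ is torsion. Hence $L_0$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}. The codimension bound of Lemma \ref{top_lem} gives $H^i(U,L_0)=0$ for $1\leq i\leq q$. Finally, the minors $J$ have weight zero and the $\bar f_j$ have positive weight. So the $(\bar f)$-adic filtration of the \v{C}ech complex of $L$ is finite in each weight. This proves \eqref{van_eq}.

Put $\omega_j=(\partial_i\bar f_j)_i\in V^\vee\otimes G$. By \eqref{jac_eq}, there is an exact sequence of vector bundles
\[
0\to\sO_U^c\xrightarrow{(\omega_j)}V^\vee\otimes\sO_U\to\sE\to0 .
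\]
The natural map $\bigwedge^\rho V\to L$ is a nonzero element $\Pi\in\bigwedge^\rho V^\vee\otimes L$, whose entries have degree $-\rho$. At the generic point it is the Pl\"ucker vector of a subspace of $V^\vee$ containing all the $\omega_j$. Hence $\Pi$ is a section of
\[
\omega_1\wedge\dots\wedge\omega_c\wedge\textstyle\bigwedge^qV^\vee\otimes L\simeq\bigwedge^q\sE\otimes L
\]
on $U$. Tensor the locally split Koszul resolution
\[
0\to S^q\sO_U^c\to S^{q-1}\sO_U^c\otimes V^\vee\to\dots\to\textstyle\bigwedge^qV^\vee\otimes\sO_U\to\bigwedge^q\sE\to0
\]
with $L$. By \eqref{van_eq}, and since $H^0(U,L)=L$, we can write
\[
\Pi=\omega_1\wedge\dots\wedge\omega_c\wedge\Pi'\quad\text{with }\Pi'\in\textstyle\bigwedge^qV^\vee\otimes L .
\]
Taking homogeneous components, we find a nonzero $\eta\in L$ of degree
\[
-\rho-\sum_j(d_j-1)=-q-\sum_jd_j .
\]
Since $q\geq1$ and $\theta<1$, this contradicts Proposition \ref{slope_prop}.
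\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Quadrics and smooth intersections of two quadrics are K\"ahler--Einstein \cite{AGP}. So either $X$ is a cubic or $r\leq n-2$. In both cases the integer $k$ of Theorem \ref{mainthm} is less than $n/2$. The Lefschetz theorem gives $b_{2n-2k}(X)=1$. Hence the specialization map $H^{2n-2k}(X_0)\to H^{2n-2k}(X)$ is not injective.

Specialization is a ring homomorphism, and it is an isomorphism in degree $2n$. If $X_0$ satisfied rational Poincar\'e duality, it would be injective in every degree. This proves the first assertion.

The complex of vanishing cycles is supported on $\Sing X_0$ and lies in perverse degrees at most $n$ (see \cite{Dim}). So its hypercohomology vanishes in degrees above $n+\dim\Sing X_0$. It is nonzero in degree $2n-2k-1$, and therefore $\dim\Sing X_0\geq n-2k-1$.
\end{proof}

\begin{remark}\label{last_rmk}
Section \ref{amb_section} uses no hypothesis on $X_0$, and the Betti numbers enter only through Lemma \ref{top_lem}. So the proof gives a more precise statement. If $X$ is K-unstable, then either $\Cl(X_0)$ has rank at least two, or the base locus of $\fb$ on $X_0$ has a component of codimension at most $\min(\dim Z,\lceil r/d\rceil)$. The expected codimension of this base locus is $\dim Z+1$. We have not been able to exclude these two possibilities. Doing so would prove that every smooth Fano complete intersection of dimension at least three is K-semistable.
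\end{remark}

\begin{thebibliography}{CDG}

\bibitem[AZ1]{AZ1} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022).

\bibitem[AZ2]{AZ2} H.~Abban and Z.~Zhuang, \emph{Seshadri constants and K-stability of Fano manifolds}, Duke Math. J. \textbf{172} (2023).

\bibitem[AGP]{AGP} C.~Arezzo, A.~Ghigi and G.~P.~Pirola, \emph{Symmetries, quotients and K\"ahler--Einstein metrics}, J. Reine Angew. Math. \textbf{591} (2006).

\bibitem[Ben]{Ben} O.~Benoist, \emph{Quelques espaces de modules d'intersections compl\`etes lisses qui sont quasi-projectifs}, J. Eur. Math. Soc. \textbf{16} (2014).

\bibitem[BJ]{BJ} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem[BLZ]{BLZ} H.~Blum, Y.~Liu and C.~Zhou, \emph{Optimal destabilization of K-unstable Fano varieties via stability thresholds}, Geom. Topol. \textbf{26} (2022).

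\bibitem[CP]{CP} F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019).

\bibitem[CDG]{CDG} L.~Campo, K.~DeVleming and T.~Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.

\bibitem[Del]{Del} T.~Delcroix, \emph{Examples of K-unstable Fano manifolds}, arXiv:1911.08300.

\bibitem[Dim]{Dim} A.~Dimca, \emph{Sheaves in topology}, Springer, 2004.

\bibitem[Dru]{Dru} S.~Druel, \emph{On foliations with nef anti-canonical bundle}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem[DGP]{DGP} S.~Druel, H.~Guenancia and M.~P\u{a}un, \emph{A decomposition theorem for $\Q$-Fano K\"ahler--Einstein varieties}, arXiv:2008.05352.

\bibitem[Fu1]{Fuj} K.~Fujita, \emph{Examples of K-unstable Fano manifolds with the Picard number one}, arXiv:1508.04290.

\bibitem[Fu2]{Fuj2} K.~Fujita, \emph{K-stability of Fano manifolds with not small alpha invariants}, arXiv:1606.08261.

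\bibitem[Hu]{Hu} Y.~Hu, \emph{K-stability of a class of smooth Fano complete intersections}, arXiv:2610.03311.

\bibitem[Kaw]{Kaw} M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007).

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LX]{LX} K.~Liu and H.~Xu, \emph{K\"ahler--Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.

\bibitem[LXZ]{LXZ} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

\bibitem[Xu]{Xu} C.~Xu, \emph{K-stability of Fano varieties}, Cambridge Univ. Press, 2025.

\bibitem[XZ1]{XZ1} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021).

\bibitem[XZ2]{XZ2} C.~Xu and Z.~Zhuang, \emph{Open problems in K-stability of Fano varieties}, arXiv:2601.15576.

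\bibitem[Zhu]{Zhu} Z.~Zhuang, \emph{Birational superrigidity and K-stability of Fano complete intersections of index $1$}, Duke Math. J. \textbf{169} (2020).

\end{thebibliography}

\end{document}
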